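\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eucl}{g_{\rm eucl}}

\begin{document}
\title[The Paneitz operator on self-dual manifolds]
{The Paneitz operator on self-dual manifolds of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a self-dual metric of positive scalar curvature on the connected
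sum of $n$ complex projective planes. If $n\le4$, a theorem of Gursky implies
that the Paneitz operator of $g$ is non-negative and that its kernel consists
of the constants. We show that both conclusions can fail for every $n\ge6$.
As a consequence, there are simply connected twistor spaces of positive type
whose Fr\"olicher spectral sequence does not degenerate at the first page.
The examples are desingularizations of conformally flat orbifolds, and the
negative eigenvalue is created by an asymptotically locally Euclidean space of
negative mass.
\end{abstract}
\maketitle

{\bf Mathematics Classification:} 53C18 (Primary), 53C28, 58J50, 32L25
(Secondary)

\section{Introduction}

An oriented Riemannian $4$-manifold $(M,g)$ is self-dual if the anti-self-dual
part of its Weyl tensor vanishes. Such a manifold has a twistor space $Z$, a
complex threefold whose cohomology groups are described by conformally
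invariant differential equations on $M$ \cite{AHS,Hi}. One says that $Z$ is of
positive type if the conformal class of $g$ contains a metric of positive
scalar curvature. A basic problem is to decide which of these equations are
controlled by this sign condition. For the massless field equations the answer
is Hitchin's vanishing theorem \cite{Hi}. For the obstructions to deforming
the conformal structure it is the subject of a conjecture attributed to
Singer, see \cite{GG}.

This article is concerned with the equation which governs the Hodge theory of
$Z$. Let $M$ be compact and connected, let $\Delta=d^*d$, and let
$$L_g=\Delta+\tfrac16\Scal,\qquad
  P_g=\Delta^2+d^*\big(\tfrac23\Scal-2\Ric\big)d$$
be the conformal Laplacian and the Paneitz operator. We call $P_g$
\emph{positive} if $\int uP_gu>0$ for every non-constant function $u$. This is
a property of the conformal class. Eastwood and Singer \cite{ES} discovered
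that the degeneration of the Fr\"olicher spectral sequence of $Z$ is tied to
the kernel of $P_g$. They found scalar-flat examples for which the sequence
does not degenerate at $E_1$, and they proved that $P_g$ is positive for
certain metrics on connected sums of copies of $S^1\times S^3$. Gursky
\cite{Gu} showed that $P_g$ is positive whenever the scalar curvature and the
total $Q$-curvature are non-negative. For a self-dual metric on
$n\CP=\CP\#\cdots\#\CP$ the total $Q$-curvature is a positive multiple of
$4-n$, so his theorem covers all self-dual metrics of positive scalar curvature
with $n\le4$. Gursky and Viaclovsky \cite{GV} allowed the total $Q$-curvature
to be negative, provided that the Yamabe constant is large enough. To our
knowledge it has remained open whether positive scalar curvature alone forces
the Paneitz operator of a self-dual manifold to be positive, and the spectral
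sequence to degenerate.

We will show that the answer to both questions is no. For every $n\ge6$ there
is a self-dual metric of positive scalar curvature on $n\CP$ whose Paneitz
operator has a negative eigenvalue, and another one whose Paneitz operator
annihilates a non-constant function (Theorem~\ref{main}). The case $n=5$ is
not decided here, and we obtain no information on Singer's conjecture.

The metrics are built by the method which LeBrun and Maskit \cite{LM} used to
find scalar-flat self-dual metrics, see also Kim \cite{Ki}. One takes a family
of Kleinian orbifolds along which the lowest eigenvalue of $L$ changes sign,
and one resolves the singular points by asymptotically locally Euclidean (ALE)
K\"ahler surfaces. We choose groups which preserve a round $3$-sphere. Then a
conformal factor turns a positive solution of $L\varphi=0$ into a non-constant
solution of $Pu=0$, so that the two operators acquire a zero mode at the same
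moment. We compute how the resolution separates these two zero modes. The
result is the mass of one ALE space times a positive number, and this mass is
negative for LeBrun's metric on $\mathcal O(-3)$ \cite{L88}.

The last section contains the application to twistor spaces.

\section{The conformally flat orbifolds}\label{flat}

From now on we reverse the orientation and work with anti-self-dual metrics,
$W^+=0$. Orbifolds are $4$-dimensional with isolated singularities, and
smoothness refers to the uniformizing charts. Our sign convention is
$\Ric_{kl}=\sum_iR_{ikil}$. We write
\begin{align*}
\cL_g(\varphi)&=\int|d\varphi|^2+\tfrac16\Scal\varphi^2,\\
\cP_g(u)&=\int(\Delta u)^2+\tfrac23\Scal|du|^2-2\Ric(du,du),
\end{align*}
and we use the same letters for the associated bilinear forms. They are
unchanged if $(g,\varphi,u)$ is replaced by $(e^{2w}g,e^{-w}\varphi,u)$.

Let $\cW^+$ be the bundle of self-dual Weyl tensors, and let $\cD$ be the
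linearization of $W^+$ at an anti-self-dual metric. The operator $\cD$ is
conformally invariant, it annihilates multiples and Lie derivatives of the
metric, and $\cD^*$ has injective symbol. A compact anti-self-dual orbifold is
\emph{unobstructed} if $\ker\cD^*=0$.

We start with a standard argument about long necks, which will be used twice.

\begin{definition}
Let $(\hat N,\hat g)$ be a compact connected orbifold, let $N$ be the
complement of a non-empty finite set, and let $\rho$ be the distance to this
set. A metric $\bar g=e^{2w}\hat g$ on $N$ is \emph{cylindrical} if its
curvature, $|w+\log\rho|$ and $\rho|dw|_{\hat g}$ are bounded.
\end{definition}

\begin{lemma}\label{neck}
Let $(N_j,\bar g_j)$ be finitely many punctured orbifolds with cylindrical
metrics. Let $(M_k,g_k)$ be compact connected orbifolds obtained by truncating
the ends of the $N_j$ and identifying collars $(0,T)\times S^3/G$ of the
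truncated ends in pairs. Assume that, as $k\to\infty$, the lengths $T$ of
these necks tend to infinity, that $g_k-\bar g_j\to0$ in $C^2$ uniformly on
the truncated $N_j$, and that $g_k$ approaches the product metric in $C^2$
uniformly on the necks. If $P$ is positive on every $\hat N_j$, then $P_{g_k}$
is positive for large $k$. The same holds for $L$.
\end{lemma}

\begin{proof}
Put $E(u)=\int|du|^2+|\nabla^2u|^2$. If $u$ is smooth on $\hat N_j$ and locally
constant near the punctures, then positivity, ellipticity and Hardy's
inequality give
$$\cP_{\bar g_j}(u)=\cP_{\hat g_j}(u)\ge
  c\int_{\hat N_j}|\nabla^2u|^2+\rho^{-2}|du|^2\ge c'E_{\bar g_j}(u)$$
with $c,c'>0$. Now let $u$ be a function on $M_k$ with $E(u)=1$. Every neck
contains a segment of length one which contributes $o(1)$ to $E(u)$. By the
Poincar\'e inequality we can make $u$ constant on the middle third of this
segment, at the cost of changing $E(u)$ and $\cP(u)$ by $o(1)$. We cut there
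and extend by constants. This gives functions $u_j$ on $N_j$ with
$$\cP_{g_k}(u)=\sum\cP_{\bar g_j}(u_j)+o(1)\ge c'+o(1),$$
where the errors are uniform in $u$. For $L$ one takes $E(u)=\int u^2+|du|^2$
and makes $u$ vanish on the middle thirds.
\end{proof}

We identify $\R^4$ with the quaternions $\HH$, with coordinates
$x=x_1+x_2\mathbf i+x_3\mathbf j+x_4\mathbf k$, and we let $I$ be the complex
structure given by left multiplication with $\mathbf i$. Let $B$ be the unit
ball with its hyperbolic metric. Its isometries act conformally on
$S^4=\HH\cup\{\infty\}$. Let $\tau_\ell$ be the hyperbolic translation of
length $\ell$ along the real axis towards $1$. We set
$$\gamma_1(x)=e^{2\pi\mathbf i/3}x,\qquad
  \gamma_2(x)=\tau_\ell\big(e^{2\pi\mathbf j/3}\,\tau_\ell^{-1}(x)\big),\qquad
  \Gamma_\ell=\langle\gamma_1,\gamma_2\rangle,$$
where $\ell\ge\ell_0$ and $\cosh\ell_0=7/5$.

The open wedges $D_1=\{|x_2|<\sqrt3\,x_1\}$ and
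$D_2=\tau_\ell\{|x_3|<-\sqrt3\,x_1\}$ are fundamental domains for
$\langle\gamma_1\rangle$ and $\langle\gamma_2\rangle$. The complement of each
of them in $S^4$ is a union of two closed round balls. In the hyperboloid
model, with basis $e_0,\dots,e_4$ of $\R^{1,4}$, these balls have the inner
unit normals
$$\tfrac12\big(-\sqrt3\,e_1\pm e_2\big)\quad\text{and}\quad
  \tfrac12\big(\sqrt3(\cosh\ell\;e_1+\sinh\ell\;e_0)\pm e_3\big).$$
The product of a normal of the first kind with one of the second kind is
$-\frac34\cosh\ell<-1$, and $D_1\cap D_2\ne\emptyset$. Hence
$S^4\setminus D_2\subset D_1$. As $S^4\setminus D_2$ shrinks to the point $1$
for $\ell\to\infty$, there is a smooth compact convex body in $D_1$ which
contains $S^4\setminus D_2$ in its interior for all $\ell\ge\ell_0$.

We apply Klein's combination theorem along the boundary of this body. It shows
that $\Gamma_\ell\cong\Z_3*\Z_3$ is discrete, and that the quotient $X_\ell$ of
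its domain of discontinuity $\Omega_\ell$ is the connected sum of
$S^4/\langle\gamma_1\rangle$ and $S^4/\langle\gamma_2\rangle$. The limit set
$\Lambda_\ell$ lies in $\partial B$. There are four singular points. At
$q_1=0$ and $q_2=\tau_\ell(0)$ the local group is $\Z_3$ acting on $\C^2$ by
scalars. At $q_3=\infty$ and $q_4=\tau_\ell(\infty)$ it is $\Z_3\subset SU(2)$,
since the inversion reverses the orientation.

For $\ell$ in a compact interval, the isotopy extension theorem identifies the
$X_\ell$ with a fixed orbifold $X$. We choose metrics $g_\ell$ in the natural
conformal classes which depend smoothly on $\ell$ and are Euclidean in fixed
charts of radius $3r_0$ around the $q_j$. At $q_1$ we use the chart $x$. Let
$\lambda(\ell)$ be the lowest eigenvalue of $L_{g_\ell}$, and let
$\varphi_\ell>0$ be the eigenfunction with $L^2$-norm one. The sign of
$\lambda(\ell)$ only depends on the conformal class.

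\begin{lemma}\label{family}
Every $X_\ell$ is unobstructed, and $\lambda(\ell_0)<0$. If $\ell_1$ is large,
then $\lambda(\ell_1)>0$ and $P$ is positive on $X_{\ell_1}$.
\end{lemma}

\begin{proof}
The first statement is known (compare \cite{ES,LM}), and we recall the reason.
A torsion-free subgroup of finite index defines a cover of $X_\ell$ which is a
connected sum of copies of $S^1\times S^3$. This manifold has a cell
decomposition without $2$-cells. Hence its second cohomology with values in
the locally constant sheaf of conformal Killing fields vanishes. This sheaf is
resolved by the conformal deformation complex \cite{GaG}, in which a section
$U$ of $\cW^+$ with $\cD^*U=0$ is a $2$-cocycle. It follows that $U=\cD h$ for
some $h$, and so $U=0$.

By Nayatani \cite{Na} (see also \cite{SY}), applied to this cover,
$\lambda(\ell)$ has the sign of $1-\delta$, where $\delta$ is the critical
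exponent of $\Gamma_\ell$. Let $\ell=\ell_0$. The endomorphism
$A_j=\frac12(\gamma_j+\gamma_j^2)$ of $\R^{1,4}$ is the identity on $q_j$ and
is $-\frac12$ on $q_j^\perp$. On the plane spanned by $q_1$ and $q_2$, the
product $A_1A_2$ has determinant $\frac14$ and trace
$\frac94\cosh^2\ell_0-1=3.41$. Its eigenvalues there lie in $(0,3.41)$. The
average of the $4^m$ distinct elements
$\gamma=\gamma_1^{a_1}\gamma_2^{b_1}\cdots\gamma_1^{a_m}\gamma_2^{b_m}$ with
$a_i,b_i\in\{1,2\}$ is $(A_1A_2)^m$. Since
$\cosh\operatorname{dist}(q_1,\gamma q_1)$ is linear in $\gamma$, its average
is at most $C\cdot3.41^m$. Jensen's inequality gives
$$\sum_\gamma\big(\cosh\operatorname{dist}(q_1,\gamma q_1)\big)^{-s}
  \ge C^{-s}\,4^m\,3.41^{-ms}.$$
This tends to infinity for some $s>1$. Thus $\delta>1$ and $\lambda(\ell_0)<0$.

Finally, $\tau_\ell$ is the translation by $\ell$ of the cylinder
$S^4\setminus\{\pm1\}=\R\times S^3$. Hence $X_\ell$ consists of two fixed
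punctured copies of $S^4/\Z_3$, joined by a neck of length $\ell-O(1)$. The
last statement follows from Lemma~\ref{neck}.
\end{proof}

We fix such an $\ell_1$, and from now on $\ell\in[\ell_0,\ell_1]$. Write the
lift of $g_\ell$ as $e^{2w}\eucl$, and put
$$\sigma_\ell=\tfrac12e^w(1-|x|^2),\qquad u_\ell=\sigma_\ell\varphi_\ell .$$
These are smooth functions on $X$, and $\sigma_\ell^{-2}g_\ell$ is hyperbolic
where $\sigma_\ell\ne0$. On $\R^4$ one has
$x_4\Delta^2(x_4\varphi)=\Delta(x_4^2\Delta\varphi)+2\Delta\varphi$. By
conformal invariance this means $\sigma P\sigma=L\sigma^2L+2L$ on $X$. Hence
\begin{equation}\label{lock}
\cP_{g_\ell}(u_\ell)-2\cL_{g_\ell}(\varphi_\ell)
 =\lambda(\ell)^2\int_Xu_\ell^2 .
\end{equation}

In the rest of this section we assume that $\lambda(\ell)=0$, and we drop the
index $\ell$.

\begin{lemma}\label{measure}
There is a unique positive measure $\mu$ on $\Lambda$ such that
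$$e^w\varphi=\int|x-\xi|^{-2}\,d\mu(\xi).$$
It has no atoms, $\int\xi\,d\mu=0$, and
$$\mathcal I:=\iint\frac{|\xi\wedge\eta|^2-\langle I\xi,\eta\rangle^2}
  {|\xi-\eta|^2}\,d\mu(\xi)\,d\mu(\eta)>0 .$$
\end{lemma}

\begin{proof}
The function $e^w\varphi$ is positive and harmonic on $\R^4\setminus\Lambda$,
and it tends to $0$ at infinity. It tends to $+\infty$ at $\Lambda$, because
$X$ is compact and the derivatives of the elements of $\Gamma$ tend to $0$ on
compact subsets of $\Omega$. Hence it is superharmonic on $\R^4$, and Riesz's
theorem gives $\mu$. An atom would make $u$ unbounded along a radius of $B$,
which is impossible. By uniqueness, $\mu$ is invariant under $\gamma_1$ and
its support is invariant under $\Gamma$. In particular $\int\xi\,d\mu=0$.

The numerator in $\mathcal I$ equals
$1-\langle\xi,\eta\rangle^2-\langle I\xi,\eta\rangle^2\ge0$. If
$\mathcal I=0$, then the support of $\mu$ lies in a complex line through $0$.
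The support is infinite, so $\Gamma$ preserves the hyperbolic plane which this
line cuts out of $B$. The plane contains a fixed point of $\gamma_2$, which can
only be $q_2$. Therefore the line is $\R+\R\mathbf i$. But $\tau_\ell$ preserves
the corresponding plane, and multiplication by $e^{2\pi\mathbf j/3}$ does not.
This is a contradiction.
\end{proof}

We now compute how the left side of \eqref{lock} reacts to a change of the
metric. For a symmetric tensor $H$ on $X$ let
$$\cF(H)=\frac d{ds}\Big|_{s=0}\big(\cP_{g+sH}(u)-2\cL_{g+sH}(\varphi)\big).$$

\begin{lemma}\label{variation}
There is a smooth section $\Theta$ of $\cW^+$ over $X$ such that
\begin{equation}\label{var}
\cF(H)=-8\int_X\langle\Theta,\cD H\rangle
\end{equation}
for all $H$, and such that for all $W\in\cW^+_{q_1}$
\begin{equation}\label{theta}
\langle\Theta(q_1),W\rangle
 =\iint\frac{W(\xi,\eta,\xi,\eta)}{|\xi-\eta|^2}\,d\mu(\xi)\,d\mu(\eta).
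\end{equation}
\end{lemma}

\begin{proof}
We first work in the Euclidean metric, where $\sigma=\frac12(1-|x|^2)$. For
$\xi\in\partial B$ put
$$\varphi_\xi=|x-\xi|^{-2},\qquad u_\xi=\sigma\varphi_\xi,\qquad
  v_\xi=\sigma\nabla\log|u_\xi| .$$
Off $\partial B$, the vector $v_\xi$ is a unit tangent vector of the hyperbolic
geodesic to $\xi$. For $\xi\ne\eta$ define $\Theta_{\xi\eta}$ off $\partial B$ by
$$\langle\Theta_{\xi\eta},W\rangle=\varphi_\xi\varphi_\eta\,
  \frac{W(v_\xi,v_\eta,v_\xi,v_\eta)}{|v_\xi-v_\eta|^2},\qquad W\in\cW^+ .$$
Then $|\Theta_{\xi\eta}|\le C\varphi_\xi\varphi_\eta$. Let $H$ have compact
support away from $\xi$ and $\eta$. Let $\cF_{\xi\eta}(H)$ be the integral of
the variation of the integrand of
$\cP(u_\xi,u_\eta)-2\cL(\varphi_\xi,\varphi_\eta)$. We claim that
\begin{equation}\label{pair}
\cF_{\xi\eta}(H)=-8\int\langle\Theta_{\xi\eta},\cD H\rangle .
\end{equation}

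Both sides are conformally invariant. They vanish if $H$ is a multiple of the
metric, since $\varphi_\xi$ and $\varphi_\eta$ are harmonic. So we may assume
that $H$ is trace-free. After a M\"obius transformation and multiplication by
constants we may also assume
$$\sigma=x_4,\qquad\varphi_\eta=1,\qquad\varphi_\xi=|x|^{-2}=:G .$$
With $f=\log|x|$ we have $u_\eta=x_4$, $u_\xi=\partial_4f$ and $\Delta f=-2G$.
We denote variations by a prime and sum over repeated indices. Then
$$\Delta'x_4=\partial_iH_{i4},\quad\Scal'=\partial_i\partial_jH_{ij},\quad
  2\Ric'_{ij}=\partial_k\partial_iH_{kj}+\partial_k\partial_jH_{ki}
  +\Delta H_{ij}.$$
Integration by parts gives
$$\int\Delta u_\xi\;\Delta'x_4=2\int H_{i4}\,\partial_i\partial_4G
  =2\int G\Ric'_{44},\qquad
  2\int\Ric'_{i4}\,\partial_iu_\xi=\int\Scal'\,\partial_4^2f .$$
Since $\Delta x_4=0$ and the background curvature vanishes, it follows that
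$$\cF_{\xi\eta}(H)=\int2G\Ric'_{44}-\tfrac13\big(G+\partial_4^2f\big)\Scal' .$$
On the other hand, $W^+$ and $W^-$ contribute equally to the Bach tensor, and
the contracted Bianchi identity gives
$$4\,\partial_i\partial_j(\cD H)_{i4j4}
  =-\Delta\Ric'_{44}+\tfrac16\Delta\Scal'-\tfrac13\partial_4^2\Scal' .$$
We multiply by $f$ and integrate. As $\cD H$ is trace-free, we obtain
$$\cF_{\xi\eta}(H)=4\int\partial_i\partial_jf\,(\cD H)_{i4j4}
  =-8\int|x|^{-4}\,\cD H(x,e_4,x,e_4).$$
This is \eqref{pair}, because $v_\eta=e_4$ and $v_\xi=e_4-2x_4x/|x|^2$.

The diagonal is a null set for $\mu\otimes\mu$, so we can set
$\Theta=\iint\Theta_{\xi\eta}\,d\mu\,d\mu$. By the uniqueness of $\mu$, the
group $\Gamma$ preserves the decomposition of $\varphi$ into the
$\varphi_\xi$. Hence $\Theta$, rescaled to the metric $g$, descends to a
bounded measurable section on $X$. Integrating \eqref{pair} and using a
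partition of unity we get \eqref{var}. Now $\cF(H)$ is the $L^2$-product of
$H$ with a smooth tensor. Thus $\cD^*\Theta$ is smooth, and by elliptic
regularity $\Theta$ agrees almost everywhere with a smooth section. By
dominated convergence $\Theta$ is continuous on $B$. Since $v_\xi(0)=\xi$ and
$\varphi_\xi(0)=1$, we get \eqref{theta}.
\end{proof}

\section{The case of six or more projective planes}\label{sum}

Fix $n\ge6$. We will use four scalar-flat K\"ahler ALE surfaces
$(Y_j,g_{Y_j})$. All such surfaces are anti-self-dual. Let $Y_1$ be the total
space of $\mathcal O(-3)$ with LeBrun's metric \cite{L88}. After scaling, its
K\"ahler potential at infinity is $|y|^2-\log|y|^2+O(|y|^{-2})$. The sign of
the logarithm expresses that the mass is negative. In other words,
\begin{equation}\label{lebrun}
g_{Y_1}=\eucl-K+O(|y|^{-4}),\qquad
K=\tfrac14\big(\nabla^2F+\nabla^2F(I\cdot,I\cdot)\big),\quad F=\log|y|^2 .
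\end{equation}
Let $Y_2$ be the blow-up of $\mathcal O(-3)$ at $n-6$ distinct points of the
zero section, with a metric given by the hyperbolic ansatz \cite{L91} (see
also \cite[Section~4]{HL}). Let $Y_3$ and $Y_4$ be the minimal resolution of
$\C^2/\Z_3$, where $\Z_3\subset SU(2)$, with a Gibbons--Hawking metric
\cite{GH}.

We need the following known facts \cite{CLW,LM}. In suitable coordinates on
$\{|y|\ge R_0\}/\Z_3$ one has $g_{Y_j}=\eucl+O(|y|^{-2})$, with the
corresponding decay of all derivatives. The one-point compactification
$\hat Y_j$ carries a smooth orbifold metric which is conformal to $g_{Y_j}$,
the conformal factor being given by a Green's function of $L$. By
\cite[Theorem~4.2]{LM}, the orbifold $\hat Y_j$ is unobstructed.

For small $t>0$ put $t_1=t$ and $t_2=t_3=t_4=t^2$. We replace a neighborhood of
$q_j$ in $X$ by $Y_j$, identifying the flat coordinate $z$ at $q_j$ with
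$t_jy$. Let $M$ be the resulting manifold. The resolution of $S^4/\Z_3$ by
$Y_1$ and $Y_3$ is simply connected, has an effective $T^2$-action, and has a
negative definite intersection form of rank $3$. By \cite{OR} it is
diffeomorphic to $3\overline{\CP}$. Hence $M\cong n\overline{\CP}$.

Let $\chi(|z|)$ be a cut-off function which is $1$ for $|z|\le r_0$ and $0$
for $|z|\ge2r_0$. Let $g^0$ be the metric on $M$ which is
$\chi\,t_j^2g_{Y_j}+(1-\chi)g_\ell$ near the $j$-th inserted piece and is
$g_\ell$ elsewhere. On $X'=X\setminus\{q_1,\dots,q_4\}$ let $r$ be a positive
smooth function which equals $|z|$ for $|z|\le2r_0$. On $Y_j$ let $r\ge1$ be a
smooth function which equals $|y|$ for $|y|\ge R_0$ and is at most $R_0$
elsewhere. After multiplying the latter by $t_j$, these functions define a
function $r\ge t^2$ on $M$. The metrics $r^{-2}g^0$ have uniformly bounded
geometry. For a tensor $h$ we write $|h|_k=\sum_{i\le k}r^i|\nabla^ih|$. All
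constants below are independent of $t$ and $\ell$.

\begin{proposition}\label{glue}
For small $t$ and $\ell\in[\ell_0,\ell_1]$ there is a smooth anti-self-dual
metric $g_{t,\ell}=g^0+h$ on $M$ with
\begin{equation}\label{hbound}
\int_M|h|_5^2\,r^{-3}\le Ct^4,\qquad|h|_2\le Ct^2r^{-1/2}.
\end{equation}
It depends continuously on $\ell$ in the $C^2$-topology.
\end{proposition}

\begin{proposition}\label{spec}
Let $\lambda_t(\ell)$ be the lowest eigenvalue of the conformal Laplacian of
$g_{t,\ell}$. For small $t$ the following holds.
\begin{enumerate}
\item[(a)] The Paneitz operator of $g_{t,\ell_1}$ is positive.
\item[(b)] $|\lambda_t(\ell)-\lambda(\ell)|\le Ct^2$ for all $\ell$.
\item[(c)] If $\lambda_t(\ell)=0$, then the Paneitz operator of $g_{t,\ell}$
has a negative eigenvalue.
\end{enumerate}
\end{proposition}

These two propositions imply our main result.

\begin{theorem}\label{main}
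For every $n\ge6$ there are self-dual metrics $g'$ and $g''$ of positive scalar
curvature on $n\CP$ such that $P_{g'}$ has a negative eigenvalue and the kernel
of $P_{g''}$ contains a non-constant function.
\end{theorem}

\begin{proof}
Fix a small $t$. By Lemma~\ref{family} and (b) we have
$\lambda_t(\ell_0)<0<\lambda_t(\ell_1)$. Let $\ell_t$ be the largest zero of
the continuous function $\lambda_t$. For $\ell\in(\ell_t,\ell_1]$ the metric
$g_{t,\ell}$ is conformal to a metric of positive scalar curvature. The lowest
eigenvalue of its Paneitz operator on functions of mean zero is continuous in
$\ell$, because $\cP$ only involves two derivatives of the metric. It is
negative at $\ell_t$ by (c) and positive at $\ell_1$ by (a). Hence on
$(\ell_t,\ell_1)$ it takes negative values and the value $0$. Both properties
are conformally invariant. It remains to reverse the orientation.
\end{proof}

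We turn to Proposition~\ref{glue}. The existence of such metrics is known
\cite{DF,Fl,KS,LM}. We give a proof because the order $t^2$ in \eqref{hbound}
is essential.

\begin{lemma}\label{weighted}
On $(X',g_\ell)$ and on each $Y_j$, all compactly supported smooth sections $U$
of $\cW^+$ satisfy
$$\int|U|^2r^{-1}\le C\int|\cD^*U|^2r^3 .$$
\end{lemma}

\begin{proof}
Put $f=r^{-1}U$. It suffices to solve $\cD h=f$ with
$\int|h|^2r^{-3}\le C\int|f|^2r$, and to apply the Cauchy--Schwarz inequality
to $\int\langle U,f\rangle=\int\langle\cD^*U,h\rangle$. We pass to the compact
orbifold $X$ or $\hat Y_j$, and we let $\rho$ be the distance to the singular
set. Then $r$ is comparable to $\rho^a$, where $a=1$ on $X$ and $a=-1$ on
$\hat Y_j$. By conformal invariance the required estimate becomes
$$\int|h|^2\rho^{a-4}\le C\int|f|^2\rho^a .$$
As the orbifold is unobstructed, $h=\cD^*(\cD\cD^*)^{-1}f$ is a smooth
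solution. Pseudodifferential operators of order $0$ are bounded on
$L^2(\rho^a\,dv)$ for $|a|<4$ \cite{St}. Hence the $L^2(\rho^a)$-norms of $h$,
$\nabla h$ and $\nabla^2h$ are bounded by a multiple of that of $f$. By Hardy's
inequality, so are the $L^2(\rho^{a-2})$-norms of $h$ and $\nabla h$.

If $a=1$, a second application of Hardy's inequality finishes the proof. If
$a=-1$, it bounds $|h(q)|$ and the $L^2(\rho^{-5})$-norm of $h-h(q)$ in normal
coordinates at the singular point $q$. We then subtract from $h$ the Lie
derivative of the metric along a cut-off linear vector field, chosen so that
the difference vanishes at $q$. This does not change $\cD h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{glue}]
Let $\Phi(h)$ be the orthogonal projection of $W^+(g^0+h)$ to the bundle
$\cW^+$ of $g^0$. For small $h$ it vanishes if and only if $g^0+h$ is
anti-self-dual. Write $\Phi(h)=\Phi(0)+\cD h+N(h)$, where $\cD$ is the
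linearization, and put $\|h\|_k^2=\int_M|h|_k^2r^{-3}$. We first show that on
$M$
\begin{equation}\label{apriori}
\int|U|_2^2\,r^{-1}\le C\int|\cD^*U|^2r^3 .
\end{equation}
For $1\le j\le4$ let $\chi_j$ be a fixed function of $\log r/\log t_j$ on the
$j$-th piece which is $1$ for $r\le t_j^{2/3}$ and $0$ for $r\ge t_j^{1/3}$.
Let $\chi_0=1-\sum\chi_j$. Then $r|d\chi_j|+r^2|\nabla^2\chi_j|\to0$ uniformly
as $t\to0$. On the support of $\chi_j$, $j\ge1$, we have $g^0=t_j^2g_{Y_j}$. On
the support of $\chi_0$ we have $|g^0-g_\ell|_k\to0$ uniformly, for every $k$.
We apply the scale invariant Lemma~\ref{weighted} to each $\chi_jU$ and obtain
$$\int|U|^2r^{-1}\le C\int|\cD^*U|^2r^3+o(1)\int|U|_2^2\,r^{-1}.$$
The local elliptic estimates for $\cD^*$ in the metric $r^{-2}g^0$ give
$$\int|U|_2^2\,r^{-1}\le C\int|\cD^*U|^2r^3+C\int|U|^2r^{-1}.$$
Together these inequalities prove \eqref{apriori} for small $t$.

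Thus the elliptic operator $\cD r^3\cD^*$ is invertible, and
$S=r^3\cD^*(\cD r^3\cD^*)^{-1}$ is a right inverse of $\cD$. If
$\cD r^3\cD^*U=f$, then pairing with $U$ and using \eqref{apriori} gives
$\|rU\|_2\le C\|r^2f\|_0$. Local elliptic estimates then yield
$\|Sf\|_5\le C\|r^2f\|_3$.

The tensor $\Phi(0)$ is supported in the annuli $r_0\le|z|\le2r_0$, and
$\|r^2\Phi(0)\|_3\le Ct^2$. In dimension $4$ the space $H^3$ is an algebra and
$H^5\subset C^{2,1/2}$. Hence $|h|_2\le Cr^{-1/2}\|h\|_5$. Since
$r^{-1/2}\le t^{-1}$, we also have
$$\|r^2(N(h)-N(h'))\|_3\le Ct^{-1}\big(\|h\|_5+\|h'\|_5\big)\|h-h'\|_5$$
as long as $t^{-1}(\|h\|_5+\|h'\|_5)$ is small. It follows that
$h\mapsto-S(\Phi(0)+N(h))$ is a contraction of a ball $\|h\|_5\le Ct^2$. Its
fixed point solves $\Phi(h)=0$, satisfies \eqref{hbound} and is continuous in
$\ell$. It has the form $r^3\cD^*U$, where $U\in C^{4,1/2}$ solves an elliptic
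equation of fourth order. Therefore it is smooth.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spec}]
(a) Let $u$ be a smooth function on $\hat Y_j$. On $Y_j$ we have
$|du|=O(r^{-2})$ and $|\nabla^2u|=O(r^{-3})$, so integration by parts produces
no boundary terms. As $Y_j$ is scalar-flat and K\"ahler,
$$\cP(u)=\int_{Y_j}(\Delta u)^2-2\Ric(du,du)=2\int_{Y_j}|(\nabla^2u)^-|^2,$$
where $(\nabla^2u)^-$ is the part of the Hessian which is anti-invariant under
the complex structure $J$. If it vanishes, then $V=J\nabla u$ is a Killing
field, and so $|\nabla^2V|\le Cr^{-4}|V|$. Integrating twice from infinity we
see that $V$ vanishes near infinity, hence everywhere. Thus $P$ is positive on
$\hat Y_j$. Now (a) follows from Lemmas~\ref{family} and~\ref{neck}, applied to
$r^{-2}g_{t,\ell_1}$ and the necks $t_j^{2/3}<r<t_j^{1/3}$.

(b) We write $g=g_{t,\ell}$. Let $\zeta$ be a cut-off function which is $0$ on
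$[0,R_0]$ and $1$ on $[2R_0,\infty)$. For a smooth function $f$ on $X$, let
$\tilde f$ be the function on $M$ which is $f(q_j)+\zeta(r/t_j)(f-f(q_j))$ on
the $j$-th piece and is $f$ elsewhere. The local groups fix no non-zero vector,
so $df(q_j)=0$. Hence
\begin{equation}\label{small}
|d\tilde f|\le Cr,\qquad|\nabla^2\tilde f|\le C .
\end{equation}
We call the sets $\{r\le2R_0t_j\}$ the cores. The metric $g^0$ is scalar-flat
on the inserted pieces up to $r=r_0$. Therefore \eqref{hbound} gives
\begin{equation}\label{diff}
|g-g_\ell|_2\le Ct^2r^{-2}\ \text{ outside the cores},\qquad
|\Scal_g-\Scal_{g_\ell}|\le Ct^2r^{-5/2},
\end{equation}
where $\Scal_{g_\ell}$ is read as $0$ on the cores. Outside the cores, $g$ and
$g_\ell$ are also uniformly equivalent and $|g-g_\ell|_2$ is bounded. On the
cores we have $1\le Ct^2r^{-2}$. With \eqref{small} it follows that
\begin{equation}\label{residual}
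|(L_g-\lambda(\ell))\tilde\varphi_\ell|\le Ct^2r^{-5/2},\qquad
\|(L_g-\lambda(\ell))\tilde\varphi_\ell\|_{L^{3/2}}\le Ct^2 .
\end{equation}

The Sobolev inequality $\|\psi\|_{L^4}\le C\|\psi\|_{H^1}$ holds uniformly on
$(M,g)$, since it holds on $X$ and, in scale invariant form, on each $Y_j$. By
\eqref{diff}, $\Scal_g$ is the sum of a bounded function and a function with
$L^2$-norm $O(t)$. Let $\psi>0$ be the first eigenfunction of $L_g$ with
$\|\psi\|_{L^2}=1$. Since $\lambda_t(\ell)$ is bounded above, $\psi$ is bounded
in $H^1$ and in $L^4$. H\"older's inequality then bounds $\int\psi$ from below.
Now (b) follows from \eqref{residual} and
$$(\lambda_t(\ell)-\lambda(\ell))\int\psi\tilde\varphi_\ell
  =\int\psi\,(L_g-\lambda(\ell))\tilde\varphi_\ell .$$

(c) Consider a sequence of pairs $(t,\ell)$ with $t\to0$ and
$\lambda_t(\ell)=0$. It suffices to show that $\cP_g(\tilde u_\ell)<0$ along a
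subsequence. We may assume that $\ell\to\ell_*$. By (b) we have
$\lambda(\ell)=O(t^2)$, and so $\lambda(\ell_*)=0$. Let $\varphi$, $u$, $\mu$,
$\mathcal I$ and $\cF$ be the objects of Section~\ref{flat} for the parameter
$\ell_*$.

A subsequence of the $\psi$ converges weakly in $H^1_{\rm loc}(X')$ to a
non-negative function in $H^1(X)$. This function lies in the kernel of $L$,
since points have zero capacity. By the $L^4$-bound it has $L^2$-norm one.
Hence it equals $\varphi$, and $\|\psi-\tilde\varphi_\ell\|_{L^3}\to0$. As
$L_g\psi=0$, we get from \eqref{residual} that
\begin{equation}\label{Lsmall}
\cL_g(\tilde\varphi_\ell)
 =\int(\tilde\varphi_\ell-\psi)\,L_g\tilde\varphi_\ell=o(t^2).
\end{equation}

By \eqref{lebrun} and \eqref{hbound}, along a further subsequence
$$t^{-2}(g-g_\ell)\longrightarrow H=-\chi K+h_*\quad\text{in }
  C^2_{\rm loc}(X'),\qquad|h_*|_2\le Cr^{-1/2}.$$
Here $\chi K$ is supported near $q_1$. The other three pieces do not appear
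because $t_j^2=t^4$. Both $g$ and $g_\ell$ are anti-self-dual, so $\cD H=0$ on
$X'$.

We compare the integrands of $\cP_g(\tilde u_\ell)-2\cL_g(\tilde\varphi_\ell)$
and of $\cP_{g_\ell}(u_\ell)-2\cL_{g_\ell}(\varphi_\ell)$. By \eqref{small} and
\eqref{diff}, they differ by $O(t^2r^{-5/2})$ outside the cores. The cores,
and the corresponding balls in $X$, contribute $o(t^2)$. The function
$r^{-5/2}$ is integrable. Hence dominated convergence, \eqref{lock} and
\eqref{Lsmall} give
\begin{equation}\label{limit}
t^{-2}\cP_g(\tilde u_\ell)\longrightarrow\cF_0,
\end{equation}
where $\cF_0$ is the integral over $X'$ of the pointwise variation, in the
direction $H$, of the integrand of $\cP(u)-2\cL(\varphi)$.

It remains to compute $\cF_0$. We regard $H$ as a distribution on $X$. The
functional $\cF$ and the identity \eqref{var} extend to distributions by
continuity. The distributional derivatives of $h_*$ of order at most two are
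its pointwise derivatives. For $K$ we use that a K\"ahler metric satisfies
$$W^+(a,b,a,b)=\tfrac1{24}\Scal\big(3\langle Ia,b\rangle^2-|a\wedge b|^2\big).$$
We linearize this identity and approximate $F$ by smooth potentials. On $\R^4$
we obtain
\begin{equation}\label{delta}
\begin{split}
\Scal'(K)&=-\tfrac14\Delta^2F=4\pi^2\delta_0,\\
\cD K(a,b,a,b)&=\tfrac{\pi^2}6
  \big(3\langle Ia,b\rangle^2-|a\wedge b|^2\big)\,\delta_0 .
\end{split}
\end{equation}
Thus the distribution $\cD H$ equals $-\cD K$ near $q_1$ and vanishes
elsewhere. An integral over $X$ near $q_1$ is one third of the integral in the
chart. So \eqref{var} and \eqref{theta} give
$$\cF(H)=\frac{4\pi^2}9\iint
  \frac{3\langle I\xi,\eta\rangle^2-|\xi\wedge\eta|^2}{|\xi-\eta|^2}
  \,d\mu\,d\mu .$$

In the variation of the integrand of $\cP(u)-2\cL(\varphi)$, a derivative of
$H$ of order $i$ has a smooth coefficient which is $O(r^i)$ at the $q_j$. The
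only exception is the term $-\frac13\Scal'(H)\varphi^2$. Since
$|H|_2=O(r^{-2})$, only this term can make the pointwise integral differ from
the distributional one. By \eqref{delta},
$$\cF_0=\cF(H)-\frac{4\pi^2}9\,\varphi(q_1)^2 .$$
Finally, $\int\xi\,d\mu=0$ implies
$$\varphi(q_1)^2=\iint\big(1+\langle\xi,\eta\rangle\big)\,d\mu\,d\mu
  =\iint\frac{2|\xi\wedge\eta|^2}{|\xi-\eta|^2}\,d\mu\,d\mu .$$
Altogether $\cF_0=-\frac{4\pi^2}3\mathcal I$, which is negative by
Lemma~\ref{measure}. With \eqref{limit} this proves (c).
\end{proof}

\section{The twistor spaces}

The following lemma is part of the description of the spectral sequence by
Eastwood and Singer \cite{ES}. We include a direct proof.

\begin{lemma}\label{twistor}
Let $(M,g)$ be a compact connected anti-self-dual manifold with $b_1(M)=0$, and
let $Z$ be its twistor space. If $P_gu=0$ for a non-constant function $u$, then
the map $H^{1,1}_{\bar\partial}(Z)\to H^{2,1}_{\bar\partial}(Z)$ induced by
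$\partial$ is not zero.
\end{lemma}

\begin{proof}
Let $J_1,J_2,J_3=J_1J_2$ be local orthogonal almost complex structures whose
fundamental forms $\omega_k$ span $\Lambda^+$. We view $Z$ as the bundle of
forms $\omega=\sum x_k\omega_k$ with $x\in S^2$. Let $D$ be the covariant
exterior derivative, and let $E$ be the trace-free Ricci tensor. Since $W^+=0$,
we have $D^2x=x\times R$ with $R_k=\frac1{12}\Scal\omega_k+s_k$. Here $s_k$ is
the anti-self-dual form which corresponds to $S_k=\frac12(EJ_k+J_kE)$. The
$S_k$ commute with the $J_l$, and $E=-\sum J_kS_k$. We identify vectors with
$1$-forms and put $A_k=J_k\nabla u$. Consider the following global $2$-forms
on $Z$:
$$\omega_V=\tfrac12\,x\cdot(Dx\times Dx),\qquad\kappa=\omega_V+x\cdot R,\qquad
  \nu=\sum(Dx-i\,x\times Dx)_k\wedge A_k .$$
The form $\kappa$ is closed.

We compute at a point with $x=(1,0,0)$. There the complex structure of $Z$ is
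$J_1$ on the horizontal space, and $\vartheta=Dx_2+iDx_3$ has type $(1,0)$.
Let $\pi=\frac12(1-iJ_1)$ be the projection to horizontal $(0,1)$-forms. We
have $J_1\pi=i\pi$, and $a:=A_2-iA_3=2\pi J_2\,du$. Hence
$\nu=\vartheta\wedge a$ has type $(1,1)$, and so have $\kappa$ and $\omega$.
Differentiation gives $d\omega=\sum Dx_k\wedge\omega_k$ and
$$d\nu=-2i\,\omega_V\wedge A_1+i(R_2+iR_3)\wedge a
  -\vartheta\wedge(DA_2-iDA_3).$$
The self-dual part of $DA_k$ is $-\frac12(\Delta u)\,\omega_k$. Taking the
components of type $(1,2)$ we find
\begin{align*}
\bar\partial\omega&=\tfrac12\,\vartheta\wedge(\omega_2-i\omega_3),\\
\bar\partial\nu&=2\,\bar\partial u\wedge\omega_V+i(s_2+is_3)\wedge a
  +(\Delta u)\,\bar\partial\omega .
\end{align*}
For a $1$-form $v$ on $M$ one has $v\wedge\omega_k=-*J_kv$ and
$v\wedge s_k=*S_kv$. Therefore
\begin{align*}
\bar\partial u\wedge s_1-\tfrac i2(s_2+is_3)\wedge a
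 &=*\pi(S_1-J_3S_2+J_2S_3)\,du\\
 &=*\pi J_1E\,du=-\pi(E\,du)\wedge\omega .
\end{align*}
Put $b=d\Delta u+\frac16\Scal du-2E\,du$, so that $d^*b=P_gu=0$. The formulas
above combine to
$$\bar\partial\big(u\kappa-\tfrac12\nu+\tfrac12(\Delta u)\,\omega\big)
  =\tfrac12\,\pi b\wedge\omega=-\tfrac i2(*b)^{1,2}.$$
The form $*b$ is closed and $b_3(M)=0$, so $*b=d\beta_0$ with a coexact
$2$-form $\beta_0$. The form $\beta=\beta_0-*\beta_0$ also satisfies
$d\beta=*b$. It is anti-self-dual, so it has type $(1,1)$ on $Z$. Hence
$$\alpha=u\kappa-\tfrac12\nu+\tfrac12(\Delta u)\,\omega+\tfrac i2\beta$$
is a $\bar\partial$-closed $(1,1)$-form. Its integral over the fibre above
$p\in M$ is $u(p)$ times the area of the unit sphere.

Suppose that $\partial\alpha=\bar\partial\eta$ for a $(2,0)$-form $\eta$. Then
$d(\alpha-\eta)$ has type $(3,0)$. As the fibres are complex curves, this form
vanishes on the preimage of any path in $M$, and $\eta$ vanishes on the fibres.
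By Stokes' theorem $u$ is constant, contrary to our assumption.
\end{proof}

We apply the lemma to the metric $g''$ of Theorem~\ref{main}, with the
orientation reversed. Since $Z$ is an $S^2$-bundle over $M$, we obtain the
following result.

\begin{theorem}
For every $n\ge6$ there is a simply connected twistor space of positive type
over $n\CP$ whose Fr\"olicher spectral sequence does not degenerate at
$E_1$.\qed
\end{theorem}

\end{document}
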